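\documentclass[preprint,nofootinbib,aps,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Scalar dark matter in the inert doublet desert and leptogenesis from a single late decay in the minimal scotogenic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the minimal scotogenic model, inert doublet dark matter with a mass between $M_W$ and about 550 GeV is thermally underabundant. Late decays of the lightest right-handed neutrino $N_1$ can fill this desert, but baryogenesis has then been assigned to a second right-handed neutrino heavier than $10^7$ GeV. We show that $N_1$ can do both. If it starts from a thermal abundance, the relic density is fixed about eighteen lifetimes into its decay, and an appreciable fraction of $N_1$ has already decayed when the sphalerons freeze out. We derive analytic bounds on the solutions of the flavored Boltzmann equations, including washout and entropy release. They show that the observed relic density, baryon asymmetry and neutrino masses are obtained with $M_1=20$ TeV for every dark matter mass from 400 to 530 GeV. For normal neutrino mass hierarchy, well separated right-handed neutrino masses suffice above 480 GeV, and $M_1=6$ TeV suffices at 530 GeV. At 430 and 400 GeV we use $M_2/M_1=1.15$ and $1.05$. We also derive an upper bound on the asymmetry that is independent of the Yukawa couplings. It excludes the hierarchical limit of this mechanism below 350 GeV.
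\end{abstract}

\maketitle

\section{Introduction}

Three established observations have no explanation in the Standard Model (SM): neutrino masses, dark matter (DM) with $\Omega h^2=0.12$, and the baryon asymmetry of the Universe (BAU), $Y_B^{\rm obs}=n_B/s=8.7\times10^{-11}$ \cite{Planck}. The scotogenic model \cite{Ma} addresses all three with an inert scalar doublet $\eta$ and three right-handed neutrinos (RHN) $N_k$, all odd under a $Z_2$ symmetry.

The lightest neutral component of $\eta$ is a weakly interacting DM candidate. For $M_W<M_{DM}\lesssim550$ GeV it annihilates too efficiently into gauge bosons to be a thermal relic \cite{MDM,Hambye}. This range is known as the desert of the inert Higgs doublet model. Borah and Gupta \cite{BG} showed that a late decay of $N_1$ can supply the missing abundance. They also found that dwarf galaxy observations exclude $M_{DM}\lesssim400$ GeV, so the upper part of the desert is the part of interest.

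The BAU can arise in the same model through leptogenesis \cite{FY}. Outside the desert this works at a low scale without resonant enhancement. With a thermal initial abundance of $N_1$, Hugle, Platscher and Schmitz reached $M_1\sim10$ TeV \cite{HPS}. Racker reached 1.3 TeV by using the suppression of washout by the $\eta$ mass \cite{Racker13,Racker24}. Both results are for thermal DM above 530 GeV. Other routes use nearly degenerate RHN \cite{KS}, a Majoron \cite{DLS} or a modified expansion history \cite{MB}.

Inside the desert, Sarma, Das and Das \cite{SDD} combined the late decay with leptogenesis, using benchmark DM masses of 430 and 530 GeV. They argued that an $N_1$ which lives long enough to replenish the DM decays too late for the sphalerons. They therefore generated the BAU from $N_2$, with $M_2\geq10^7$ GeV and $M_3\geq10^{12}$ GeV. The unflavored analysis of two active RHN in Ref.~\cite{HPS} points to a still higher scale, about $10^{10}$ GeV.

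In this work we show that the heavy scale is unnecessary. A thermal population of $N_1$ outnumbers the DM particles by a factor of $10^9$. The DM is therefore made by the far tail of the exponential decay law, while the first decays occur early enough to make baryons. Our results are the following.
\begin{enumerate}
\item For $400\leq M_{DM}/{\rm GeV}\leq530$, the decay of $N_1$ with $M_1=20$ TeV gives both the DM and the BAU, for normal (NH) and inverted (IH) hierarchy. No new mass exceeds 180 TeV. Relative to Ref.~\cite{SDD}, the scale of leptogenesis falls by a factor of at least 500, and the largest mass by more than six orders of magnitude.
\item For NH and $M_{DM}\geq480$ GeV the RHN can be hierarchical, $M_{k+1}\geq3M_k$. At 530 GeV, $M_1=6$ TeV is enough.
\item In the hierarchical limit the mechanism fails for $M_{DM}\leq350$ GeV, whatever the Yukawa couplings and $M_1$.
\end{enumerate}
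These statements follow from inequalities for the Boltzmann equations, under the approximations listed in section~\ref{sec:bau}.

The closest earlier work is by Suematsu \cite{Suematsu}, who proposed $N_1$ as a common source of the BAU and inert doublet DM, with the DM coming from the tail of the decay. His numerical example has $M_{DM}=2$ TeV. He required the $N_1$ width to exceed the Hubble rate at 100 GeV, and argued that $M_1$ must be close to $M_{DM}$. We find that neither condition is needed. In the desert the first fails for $M_{DM}\leq480$ GeV, and our solutions there have $M_1/M_{DM}>40$. Re-annihilation in the presence of a decaying source has been studied in Refs.~\cite{CEHK,KKNZ,HSS}, and leptogenesis from the fraction of decays preceding sphaleron freeze-out appears in Ref.~\cite{DDHH}. To our knowledge, the solutions in the desert and the bounds that establish and delimit them are new.

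Section~\ref{sec:model} fixes the model and its couplings. Section~\ref{sec:bau} bounds the BAU from below and from above, and section~\ref{sec:ndbd} treats neutrinoless double beta decay. Section~\ref{sec:dm} determines the $N_1$ lifetime from the relic density. The results are combined in section~\ref{sec:num}, and section~\ref{sec:con} concludes.

\section{Scotogenic model}\label{sec:model}

With $\Phi$ the SM Higgs doublet, the new interactions are
\begin{align}
-\mathcal L\supset{}&\tfrac12M_k\overline{N_k^c}N_k+h_{\alpha k}\bar L_\alpha\tilde\eta N_k+{\rm h.c.},\\
V\supset{}&m_\eta^2\eta^\dagger\eta+\tfrac12\lambda_2(\eta^\dagger\eta)^2+\lambda_3(\Phi^\dagger\Phi)(\eta^\dagger\eta)+\lambda_4|\Phi^\dagger\eta|^2+\tfrac12\lambda_5\left[(\Phi^\dagger\eta)^2+{\rm h.c.}\right].
\end{align}
We write $m\equiv M_{DM}$ and take the components of $\eta$ to be nearly degenerate. The two neutral states are split by $\delta=|\lambda_5|v^2/2m$, with $v=246$ GeV. For $M_k\gg m\gg\delta$, the one-loop neutrino mass matrix \cite{Ma,HPS} is, up to an overall sign,
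\begin{equation}
(M_\nu)_{\alpha\beta}=\frac{m\delta}{16\pi^2}\sum_k\ell_k\frac{h_{\alpha k}h_{\beta k}}{M_k},\qquad \ell_k=\ln\frac{M_k^2}{m^2}-1 .
\end{equation}

Let $U$ be the lepton mixing matrix. For NH we choose
\begin{equation}
h_{\alpha1}=y\,e^{i\varphi}U_{\alpha3},\qquad h_{\alpha2}=\sqrt{c_2M_2}\,U_{\alpha3},\qquad h_{\alpha3}=\sqrt{c_3M_3}\,U_{\alpha2}.\label{yuk}
\end{equation}
We will need $y\lesssim10^{-8}$, so $N_1$ contributes negligibly to $M_\nu$. The mixing matrix is then $U$ by construction, and
\begin{equation}
m_1=0,\qquad m_2=\frac{m\delta\,\ell_3c_3}{16\pi^2},\qquad m_3=\frac{m\delta\,\ell_2c_2}{16\pi^2}.\label{mnu}
\end{equation}
At energies far below $M_2$, the exchange of $N_{2,3}$ gives the operator $\frac12C_{\alpha\beta}(\bar L_\alpha\tilde\eta)(\bar L_\beta\tilde\eta)$, where
\begin{equation}
C_{\alpha\beta}=\sum_{k=2,3}\frac{h_{\alpha k}h_{\beta k}}{M_k},\qquad |C|^2\equiv{\rm Tr}\,CC^\dagger=c_2^2+c_3^2 .
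\end{equation}

For all NH solutions we take
\begin{equation}
c_2=2.4\times10^{-9}\ {\rm GeV}^{-1},\qquad M_3=3M_2,\qquad 21\ {\rm TeV}\leq M_2\leq60\ {\rm TeV}.
\end{equation}
The measured values $m_3=0.050$ eV and $m_2^2/m_3^2=0.030$ \cite{NuFIT} then fix $\delta$ and $c_3$ through Eq.~\eqref{mnu}. For the masses used below,
\begin{equation}
\delta=\frac{3.29\ {\rm GeV}^2}{m\,\ell_2}=(0.7\text{--}1.2)\ {\rm MeV},\qquad \varrho\equiv\frac{c_3^2}{c_2^2}\leq0.02,
\end{equation}
and $|\lambda_5|\simeq1.5\times10^{-5}$.

For IH we align $h_{\alpha2}$ with $U_{\alpha2}$ and $h_{\alpha3}$ with $U_{\alpha1}$, and we align $h_{\alpha1}$ with one of these two columns. We set $|C|=2.42\times10^{-9}\ {\rm GeV}^{-1}$, which gives $\delta\simeq(0.9\text{--}1.7)$ MeV.

\subsection{Bounds on this model}

\subsubsection{Lepton flavor violation}
For $M_k\gg m$ the result of Ref.~\cite{TV} reduces to
\begin{equation}
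{\rm Br}(\mu\to e\gamma)=\frac{3\alpha_{em}}{64\pi G_F^2}\Big|\sum_k\frac{h_{ek}^*h_{\mu k}}{3M_k^2}\Big|^2 .
\end{equation}
This is below $10^{-20}$ for our couplings, far from experimental reach.

\subsubsection{Stability, perturbativity and unitarity}
The Yukawa couplings are at most of order $10^{-2}$, and no large quartic coupling is required. These conditions are met, for example, by $\lambda_2=0.2$ and $|\lambda_{3,4}|\ll1$.

\subsubsection{Dark matter searches}
The Higgs portal coupling can be chosen to suppress elastic scattering. Inelastic scattering through the $Z$ is most strongly limited by capture in the Sun, which reaches $\delta\simeq0.57$ MeV for a TeV electroweak doublet \cite{PR,NLH}. Our splittings are larger. For gamma rays we adopt the limit $m\gtrsim400$ GeV of Ref.~\cite{BG}. Stronger limits follow from more specific assumptions about the DM distribution (see, e.g., Ref.~\cite{Sahu}). They do not depend on how the DM was produced, and we do not reassess them.

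\section{Baryogenesis in scotogenic model}\label{sec:bau}

We work in the usual Boltzmann description, with the following assumptions.
\begin{enumerate}
\item[(a)] $N_1$ has an initial abundance $Y_0=n_{N_1}/s$, and there is no initial asymmetry. Our solutions use the value for relativistic decoupling, $Y_0=3.6\times10^{-3}$, as in Refs.~\cite{HPS,Suematsu}. The coupling $y$ is too small to produce this population, which must come from reheating or from an interaction at a higher scale.
\item[(b)] $N_1$ is non-relativistic and decays with $\Gamma=y^2M_1/8\pi$. Terms of order $m^2/M_1^2$ are dropped.
\item[(c)] The number of degrees of freedom is constant, $g_*=100$. The expansion rate due to radiation alone is $H_r(T)=16.6\,T^2/M_{Pl}$, with $M_{Pl}=1.22\times10^{19}$ GeV.
\item[(d)] Sphalerons are in equilibrium down to $T_s=131.7$ GeV \cite{DRT} and inactive below it. Reaction densities are computed in the symmetric phase with Maxwell--Boltzmann statistics, keeping the $\eta$ mass.
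\item[(e)] The $\lambda_5$ reactions enforce $\mu_\eta=\mu_\Phi$, and the small hypercharge density carried by $\eta$ is neglected.
\end{enumerate}
Regarding (e), the $\lambda_5$ reactions are faster than the washout by a factor of order $\lambda_5^2/(|C|^2\hat s)$, where $\hat s$ is the squared collision energy. This factor is several tens at $T_s$. Ref.~\cite{Racker24} finds numerically that the approximation is good at a similar point, $\lambda_5=1.4\times10^{-5}$ and $m=600$ GeV.

\subsection{Thermal history}

The energy stored in $N_1$ speeds up the expansion and later releases entropy \cite{ST}. Define
\begin{equation}
u=\Gamma t,\qquad H_r(T_1)=\frac\Gamma2,\qquad \Lambda=M_1Y_0,\qquad \nu=\frac{4\Lambda}{3T_1},\qquad u_s=\frac{T_1^2}{T_s^2}.
\end{equation}
Normalize the scale factor so that $aT\to T_1$ at early times, and let $R=(aT/T_1)^4$ and $E=R+\nu ae^{-u}$. With a prime denoting $d/du$, energy conservation and the Friedmann equation read
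\begin{equation}
R'=\nu ae^{-u},\qquad E'=\nu a'e^{-u},\qquad (a^2)'=\sqrt E .\label{bg}
\end{equation}
Both $R$ and $E$ grow from 1 to $D^{4/3}$, where $D$ is the entropy dilution factor.

The expansion decelerates, so $a'$ decreases. Hence $D^{4/3}-E(u)\leq e^{-u}(D^{4/3}-1)$. The variable $w=a^2/D^{2/3}$ therefore satisfies $\sqrt{1-e^{-u}}\leq w'\leq1$. Since $\int_0^\infty(1-\sqrt{1-e^{-u}})\,du=2-2\ln2<2/3$,
\begin{equation}
u-\tfrac23\leq w\leq u .\label{wb}
\end{equation}
Integrating the first of Eqs.~\eqref{bg} gives $D-D^{-1/3}=\nu\int_0^\infty\sqrt w\,e^{-u}du$. By Eq.~\eqref{wb} the integral lies between $e^{-2/3}\sqrt\pi/2$ and $\sqrt\pi/2$, so
\begin{equation}
0.60\,\frac{\Lambda}{T_1}\leq D-D^{-1/3}\leq1.182\,\frac{\Lambda}{T_1}.\label{Db}
\end{equation}

We also need the cooling rate. The ratio $f=\rho_{N_1}/\rho_{\rm rad}=R'/R$ obeys $f\leq4\Lambda/3T$, and $-d\ln T/dt=H_r\sqrt{1+f}-\Gamma f/4$. It follows that
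\begin{equation}
H_r\leq-\frac{d\ln T}{dt}\leq H_r\sqrt{1+\frac{4\Lambda}{3T}},\label{cool}
\end{equation}
where the first inequality holds whenever $\Gamma(1+\sqrt{1+f})\leq4H_r$. For $T\geq T_s$ we have $\Gamma/H_r\leq2u_s$, and Eq.~\eqref{cool} is valid in the two cases we need.
\begin{itemize}
\item If $u_s\leq0.8$ and $\Lambda\leq72$ GeV, then $f<0.73$ and the condition holds.
\item If $u_s\leq2/7$ and $\Lambda$ is arbitrary, the condition holds for $f\leq35$. For $f>35$ we use $1/2\leq Ht\leq2/3$. This gives $a(\tilde u)\geq a(u)(\tilde u/u)^{2/3}$ for $\tilde u\leq u$, hence $R\geq\frac35uR'$ and $\Gamma f/4\leq5H/6$. The cooling rate is then at least $H/6>H_r$.
\end{itemize}
In both cases Eq.~\eqref{cool} implies $u\leq T_1^2/T^2$ for $T\geq T_s$.

\subsection{CP asymmetry and washout}

For the couplings \eqref{yuk}, $N_3$ is orthogonal in flavor to $N_1$ and $N_2$. The decays of $N_2$ and $N_3$ then produce no asymmetry, apart from terms of order $y^2$. The standard vertex and self-energy result \cite{CRV} for $N_1$ becomes $\epsilon_\alpha=\epsilon\,p_\alpha$, with $p_\alpha=|U_{\alpha3}|^2$ and
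\begin{equation}
|\epsilon|=\frac{c_2M_1}{8\pi}F\!\left(\frac{M_2^2}{M_1^2}\right)|\sin2\varphi|,\qquad
F(r)=r\left[\frac1{r-1}+(1+r)\ln\frac{1+r}{r}-1\right].\label{eps}
\end{equation}
Here $F\to3/2$ for large $r$. All our spectra have $M_2-M_1>10^4\,\Gamma_{N_2}$, far from resonance. The sign of $\varphi$ selects the sign of the BAU, so we only track its magnitude.

Let $n_\alpha$ be the density of $L_\alpha-B/3$, and let $\one=(1,1,1)^T$. Equilibrium of the SM reactions gives \cite{NNRR,Racker24}
\begin{equation}
\frac{\mu_{\ell_\alpha}+\mu_\eta}{T}=\frac{2}{T^3}(An)_\alpha,\qquad A=1+b\,\one\one^T,\qquad b=\frac{20}{237},\qquad |n_B|=\frac{28}{79}|\one^Tn| .
\end{equation}

For $\alpha\neq\beta$, the contact operator gives $\sum|\mathcal M|^2=24|C_{\alpha\beta}|^2\,k_\alpha\!\cdot\!k_\beta$, where $k_{\alpha,\beta}$ are the lepton momenta. Four reactions lower $L_\alpha$ and $L_\beta$ by one unit each. Their reduced cross sections, including symmetry factors, are
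\begin{align}
\ell_\alpha\eta\to\bar\ell_\beta\eta^*,\ \ \ell_\beta\eta\to\bar\ell_\alpha\eta^*:&\qquad\hat\sigma=\frac{3|C_{\alpha\beta}|^2}{4\pi}\,\hat s\,(1-m^2/\hat s)^4,\\
\ell_\alpha\ell_\beta\to\eta^*\eta^*,\ \ \eta\eta\to\bar\ell_\alpha\bar\ell_\beta:&\qquad\hat\sigma=\frac{3|C_{\alpha\beta}|^2}{4\pi}\,\hat s\,\sqrt{1-4m^2/\hat s}.
\end{align}
We insert these in $\gamma=(T/64\pi^4)\int d\hat s\sqrt{\hat s}\,K_1(\sqrt{\hat s}/T)\,\hat\sigma$, where $K_n$ are modified Bessel functions. The four reaction densities add up to $3T^6|C_{\alpha\beta}|^2I(m/T)/4\pi^5$, with
\begin{equation}
I=I_1+I_2,\qquad I_1(x)=\frac1{16}\int_x^\infty dz\,\frac{(z^2-x^2)^4}{z^4}K_1(z),\qquad I_2(x)=\frac{x^4}{4}\left[K_1^2(x)+K_2^2(x)\right].
\end{equation}
Both terms decrease with $x$, because $\hat\sigma$ decreases with $m$. For $\alpha=\beta$ the reaction density is halved and the change of $L_\alpha$ is doubled.

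Let $q_\alpha$ be the comoving $L_\alpha-B/3$ number divided by the \emph{final} entropy. The Boltzmann equations are
\begin{equation}
\frac{dq_\alpha}{dt}=\epsilon_\alpha\,S(t)-[G(t)Aq]_\alpha,\qquad S=\frac{Y_0}{D}\Gamma e^{-u},\qquad Y_B=\frac{28}{79}|\one^Tq(t_s)|,\label{BE}
\end{equation}
where $t_s$ is the time at which $T=T_s$. At every temperature $G$ is symmetric and positive semidefinite, since a reaction that changes the lepton flavors by a vector $\Delta$ contributes a positive multiple of $\Delta\Delta^T$. For $T<T_0\equiv M_2/30$ only the contact operator matters, and
\begin{equation}
G=W\hat G,\qquad W=\frac{3T^3}{2\pi^5}I(m/T),\qquad(\hat G\xi)_\alpha=\sum_\beta|C_{\alpha\beta}|^2(\xi_\alpha+\xi_\beta).\label{G}
\end{equation}
Indeed, the inverse decays into $N_2$ below $T_0$ integrate to $[\Gamma_{N_2}/\pi^2H_r(M_2)]\int_{30}^\infty z^3K_1dz<10^{-2}$, and the other corrections are of relative order $\hat s/M_2^2$. For later use,
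\begin{equation}
\frac{W(T_s)}{H_r(T_s)}=4.744\times10^{17}\ {\rm GeV}^2\times I(x_s),\qquad x_s=\frac m{T_s}.\label{WH}
\end{equation}

To bound $I_1$, put $X=z^2-x^2$ and use $\int_x^\infty X^nK_1(z)\,dz=2^nn!\,x^nK_n(x)$. With the weight $X^2K_1(z)$ we have $I_1=\frac12x^2K_2\,\langle(1+x^2/X)^{-2}\rangle$, $\langle X\rangle=6xK_3/K_2$ and $\langle1/X\rangle=K_1/(4xK_2)$. The function $(1+x^2/X)^{-2}$ is convex in $1/X$, and it lies below $X/(X+2x^2)$, which is concave in $X$. Jensen's inequality gives
\begin{equation}
\frac{x^2K_2}{2}\left(1+\frac{xK_1}{4K_2}\right)^{-2}\leq I_1\leq\frac{x^2K_2}{2}\left(1+\frac{xK_2}{3K_3}\right)^{-1}.
\end{equation}
Tabulated values of $K_n(x)$ then yield $I(3)\geq0.23$ and
\begin{equation}
I(x)\leq1.10,\ 0.74,\ 0.48,\ 0.30,\ 0.18\quad\text{for}\quad x\geq1.5,\ 2,\ 2.5,\ 3,\ 3.5,\label{Itab}
\end{equation}
respectively.

\subsection{Lower bound on the asymmetry}

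Let $\kappa[p](t)$ be the value of $\one^Tq(t_s)$ produced by injecting a flavor vector $p$ at time $t$. We use vectors with $\sum p_\alpha=1$ and $\sum p_\alpha^2\leq1/2$. The measured mixing angles \cite{NuFIT} satisfy this for both $|U_{\alpha3}|^2$ and $|U_{\alpha2}|^2$.

Since $G\geq0$, washout cannot increase $q^TAq$. The Cauchy--Schwarz inequality then gives, for any injection time,
\begin{equation}
|\kappa[p]|\leq\sqrt{\one^TA^{-1}\one}\,\sqrt{p^TAp}\leq\sqrt{\frac{3(\frac12+b)}{1+3b}}<1.2 .\label{crude}
\end{equation}

Below $T_0$ there is a much better bound for the particular vector $\bar p_\alpha=(CC^\dagger)_{\alpha\alpha}/|C|^2$. It satisfies $\hat G\one=2|C|^2\bar p$, and $\one$ is an eigenvector of $A$. With $\mathcal G=A^{1/2}\hat GA^{1/2}$ and $\chi=\int_t^{t_s}W\,dt'$, we find
\begin{equation}
\kappa[\bar p]=\one^Te^{-\chi\hat GA}\bar p=\frac{\one^T\mathcal Ge^{-\chi\mathcal G}\one}{\one^T\mathcal G\one}.
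\end{equation}
Because $\mathcal G\geq0$, this is an average of decaying exponentials with non-negative weights. Their mean rate is $\one^T\mathcal G^2\one/\one^T\mathcal G\one=2|C|^2\,\bar p^TA\bar p\leq(1+2b)|C|^2$. Jensen's inequality gives
\begin{equation}
\kappa[\bar p]\geq e^{-\tau},\qquad\tau=(1+2b)|C|^2\chi .\label{jensen}
\end{equation}
For NH the actual source is $p_\alpha=(1+\varrho)\bar p_\alpha-\varrho|U_{\alpha2}|^2$. Eqs.~\eqref{crude} and \eqref{jensen} therefore give $\kappa[p]\geq e^{-\tau}-1.2\varrho$ below $T_0$, and $\kappa[p]\geq-1.2$ above it.

We now integrate over the injection time, keeping the positive term only for $T_s\leq T\leq2T_s$. With $\zeta=T_s^2/T^2$ and $\zeta_0=(30T_s/M_2)^2$, Eq.~\eqref{cool} gives
\begin{equation}
\int_0^{\Gamma t_s}\kappa[p]\,e^{-u}du\geq u_s\left[\int_{1/4}^1\frac{e^{-\tau-u_s\zeta}\,d\zeta}{\sqrt{1+4\Lambda\sqrt\zeta/3T_s}}-1.2(\zeta_0+\varrho)\right].
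\end{equation}
The same equation and Eq.~\eqref{WH} give
\begin{equation}
\tau\leq\tau_0\int_1^{T/T_s}I(x_s/\theta)\,d\theta,\qquad\tau_0=(1+2b)|C|^2\times4.744\times10^{17}\ {\rm GeV}^2\leq3.26 .
\end{equation}
On $1/4\leq\zeta\leq1$ the averages are $\langle\zeta\rangle=5/8$, $\langle\sqrt\zeta\rangle=7/9$ and $\langle\tau\rangle\leq\tau_0J$, where
\begin{equation}
J=\frac43\int_1^2I(x_s/\theta)\left(\frac1{\theta^2}-\frac14\right)d\theta .\label{J}
\end{equation}
Applying Jensen's inequality to the $\zeta$ integral, we obtain
\begin{equation}
Y_B\geq\frac{28}{79}\,\frac{Y_0}{D}\,|\epsilon|\,u_s\,\mathcal B,\qquad
\mathcal B=\frac34\,\frac{e^{-3.26J-5u_s/8}}{\sqrt{1+28\Lambda/27T_s}}-1.2(\zeta_0+\varrho).\label{low}
\end{equation}

For IH, let $\epsilon^{(k)}_\alpha$ be the asymmetry when $N_1$ is aligned with $N_k$ at maximal phase, and let $F_k=F(M_k^2/M_1^2)$. Then
\begin{equation}
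\sum_{k=2,3}\frac{c_k}{F_k}\,\epsilon_\alpha^{(k)}=\frac{M_1|C|^2}{8\pi}\,\bar p_\alpha .
\end{equation}
Here $c_3\leq c_2$, so every $\bar p_\alpha$ is below $1/2$ and Eqs.~\eqref{crude} and \eqref{jensen} apply. Equation~\eqref{BE} is linear in the source, and $c_2+c_3\leq\sqrt2|C|$. At least one of the two alignments therefore satisfies Eq.~\eqref{low} with
\begin{equation}
\varrho\to0,\qquad|\epsilon|\to\frac{M_1|C|}{8\sqrt2\,\pi}\min(F_2,F_3).\label{IH}
\end{equation}

\subsection{Upper bound in the hierarchical limit}

The couplings that raise $\epsilon$ also raise the washout \cite{Racker13}. This competition leads to a bound that holds for arbitrary Yukawa matrices. By the hierarchical limit we mean that the effects of $N_{2,3}$ on both the source and the washout are given by the operator $C$. This leaves out textures in which $C$ cancels and higher-dimensional operators dominate.

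With $\hat h$ the unit vector along $h_{\alpha1}$, the asymmetry in this limit is $\epsilon_\alpha=\pm(3M_1/16\pi)\,{\rm Im}[\hat h_\alpha^*(C\hat h^*)_\alpha]$ \cite{CRV}. For any real vector $\xi$, the symmetry of $C$ and the Cauchy--Schwarz inequality give
\begin{equation}
\Big|\sum_\alpha\xi_\alpha\epsilon_\alpha\Big|=\frac{3M_1}{32\pi}\Big|{\rm Im}\sum_{\alpha\beta}\hat h_\alpha^*\hat h_\beta^*C_{\alpha\beta}(\xi_\alpha+\xi_\beta)\Big|\leq\frac{3M_1}{32\pi}\,\Xi,\qquad\Xi^2=2\,\xi^T\hat G\xi .
\end{equation}
Taking $\xi=Aq$ in Eq.~\eqref{BE} and completing the square,
\begin{equation}
\frac{d}{dt}\,q^TAq\leq2S\,\frac{3M_1}{32\pi}\,\Xi-W\Xi^2\leq\left(\frac{3M_1}{32\pi}\right)^2\frac{S^2}{W}.
\end{equation}
The matrix $C$ has dropped out. Since $W\geq W(T_s)(T/T_s)^3$, Eq.~\eqref{cool} gives $\int_0^{t_s}dt/W\leq[5H_r(T_s)W(T_s)]^{-1}$. We also have $S\leq2u_sH_r(T_s)Y_0/D$ and $(\one^Tq)^2\leq3\,q^TAq/(1+3b)$. Hence
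\begin{equation}
Y_B\leq\frac{28}{79}\,\frac{3}{16\pi}\,\frac{\Lambda u_s}{D}\sqrt{\frac{3H_r(T_s)}{5(1+3b)W(T_s)}}\leq2.13\times10^{-11}\,\frac{\Lambda/D}{\rm GeV}\,\frac{u_s}{\sqrt{I(x_s)}}.\label{up}
\end{equation}
Unlike the Davidson--Ibarra bound \cite{DI} and its scotogenic version \cite{HPS}, this limit involves neither the light neutrino masses nor $\lambda_5$.

\section{Neutrinoless double beta decay}\label{sec:ndbd}

The lightest neutrino is massless at one loop. The effective mass $m_{\beta\beta}=|\sum_im_iU_{ei}^2|$ then depends on a single free phase. For NH,
\begin{equation}
m_{\beta\beta}=\left|s_{12}^2c_{13}^2m_2+s_{13}^2m_3e^{i\phi}\right|\simeq(1.5\text{--}3.7)\ {\rm meV}.
\end{equation}
For IH the range is about $(18\text{--}49)$ meV. The KamLAND-Zen upper limit is $(28\text{--}122)$ meV, depending on the nuclear matrix element \cite{KZ}. Equation~\eqref{low} holds for any Majorana phase, so both hierarchies can satisfy this limit.

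\section{Dark matter in scotogenic model}\label{sec:dm}

We take a constant $s$-wave cross section $\langle\sigma v\rangle$, averaged over the four coannihilating components of $\eta$. Gauge interactions alone give \cite{MDM,Hambye}
\begin{equation}
\langle\sigma v\rangle=\frac{3g^4+6g^2g'^2+g'^4}{512\pi m^2}=\frac{5.4\times10^{-4}}{m^2},\label{sv}
\end{equation}
and quartic couplings add to this. The observed abundance is $Y_{\rm obs}=4.37\times10^{-10}\,{\rm GeV}/m$. We trade the cross section for the temperature $T_f$ at which annihilations would have to stop in order to leave this abundance:
\begin{equation}
Y_{\rm obs}=\frac{H_r(T_f)}{\langle\sigma v\rangle\,s(T_f)}.\label{Tf}
\end{equation}
For Eq.~\eqref{sv}, $T_f=m^3/(2758\ {\rm GeV})^2$. Ordinary freeze-out occurs at $m/T\simeq24$, so the thermal relic is too small when $x_f\equiv m/T_f$ exceeds this value. We assume $x_f\geq27$ and $m\leq550$ GeV. For Eq.~\eqref{sv} this means $m\leq530$ GeV.

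Each $N_1$ decay gives one inert scalar, which thermalizes kinetically through gauge interactions. Let $Z$ be the comoving number of inert scalars divided by the final entropy and by $Y_{\rm obs}$. The Boltzmann equation becomes
\begin{equation}
Z'=-\beta\,(Z^2-Z_{eq}^2)+\mathcal Ne^{-u},\qquad\beta=\frac{\sqrt\omega}{2w^{3/2}},\qquad\omega=\frac{T_1^2}{T_f^2},\qquad\mathcal N=\frac{Y_0}{DY_{\rm obs}}.\label{Z}
\end{equation}
The parameter $\omega=\Gamma/2H_r(T_f)$ counts the $N_1$ lifetimes elapsed at $T_f$. We now show that the observed density, $Z(\infty)=1$, is reached close to the solution of $\omega e^\omega=\mathcal N$. More precisely,
\begin{align}
\mathcal N\geq9.6\times10^8\ \text{ and }\ \omega=15.8\quad&\Longrightarrow\quad Z(\infty)>1,\label{over}\\
\mathcal N\leq4.6\times10^9\ \text{ and }\ \omega\geq21.3\quad&\Longrightarrow\quad Z(\infty)<1.\label{under}
\end{align}

\subsection{Overabundance for a long lifetime}

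Let $\bar u=17.8$, so that $\omega=\bar u-2$ and $\mathcal N\geq\bar ue^{\bar u}$. Put
\begin{equation}
z=u-\tfrac23,\qquad\beta_+=\frac{\sqrt\omega}{2z^{3/2}}\geq\beta,\qquad\Sigma=\bar ue^{\bar u-u}\leq\mathcal Ne^{-u},
\end{equation}
where Eq.~\eqref{wb} was used. For $z\geq3/2$ the ratio $\Sigma/\beta_+$ decreases. The function
\begin{equation}
Z_-=\sqrt{\Sigma/\beta_+}\,\tanh\int_{3/2}^z\sqrt{\Sigma\beta_+}\,dz'
\end{equation}
therefore obeys $Z_-'\leq\Sigma-\beta_+Z_-^2$. It starts from zero, so $Z\geq Z_-$.

At $z=\bar u$ the integral exceeds $10^3$, and $\beta_+/\Sigma<e^{2/3}/2\bar u^2<0.98/\bar u^2$. Thus $1/Z<1/\bar u$ at that time. Afterwards $(1/Z)'\leq\beta_+$, and so
\begin{equation}
\frac1{Z(\infty)}<\frac1{\bar u}+\sqrt{1-\frac2{\bar u}}<1 .
\end{equation}
This proves Eq.~\eqref{over}.

\subsection{Underabundance for a short lifetime}

Now let $\bar u=19.3$, so that $\omega\geq\bar u+2$ and $\mathcal N\leq\bar ue^{\bar u}$. Put $u_2=\omega\bar u/(\bar u+2)\geq\bar u$ and $\beta_-=\sqrt\omega/2u^{3/2}\leq\beta$. For $u>u_2$, $Z$ lies below the solution of
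\begin{equation}
Z_+'=-\beta_-Z_+^2+\mathcal Ne^{-u}+\beta Z_{eq}^2,\qquad1/Z_+(u_2)=0 .
\end{equation}
This solution satisfies $1/Z_+\leq\int_{u_2}^u\beta_-$. Inserting that bound in the equation for $1/Z_+$ gives
\begin{equation}
\frac1{Z(\infty)}\geq\sqrt{\frac\omega{u_2}}-\int_{u_2}^\infty du\left(\mathcal Ne^{-u}+\beta Z_{eq}^2\right)\Big(\int_{u_2}^u\beta_-\Big)^2 .
\end{equation}
The first term is $\sqrt{1+2/\bar u}>1.050$. Since $\beta_-$ decreases, the decay term is at most
\begin{equation}
2\mathcal Ne^{-u_2}\beta_-^2(u_2)\leq\frac{\bar u+2}{2\bar u^2}<0.029 .
\end{equation}

For the thermal term, let $x=x_f\sqrt{w/\omega}$, which is at most $m/T$. Then $Z_{eq}\leq\bar Z(x)\equiv45x^2K_2(x)/(\pi^4g_*Y_{\rm obs})$. At $u_2$, Eq.~\eqref{wb} gives $x=x_2\geq0.9353\,x_f\geq25.25$, so $\bar Z(x_2)<11$. Beyond this point $\bar Z$ falls faster than $e^{-0.94(x-x_2)}$. Also $\beta\,du=x_f\,dx/x^2$, up to a relative error below $10^{-8}$. The thermal term is therefore less than $0.31\,x_f^3\bar Z^2(x_2)/x_2^6<0.003$.

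Altogether $1/Z(\infty)>1.018$, which proves Eq.~\eqref{under}.

\section{Numerical analysis and results}\label{sec:num}

The numbers in this section are evaluations of the closed formulas above, rounded in the unfavorable direction. No differential equation has been integrated numerically.

\subsection{Solutions in the desert}

Take $Y_0=3.6\times10^{-3}$, $M_1\leq20$ TeV, $400\leq m/{\rm GeV}\leq550$ and $8.41\ {\rm GeV}\leq T_f\leq m/27$. At $\omega=15.8$, Eq.~\eqref{Db} gives $D\leq3.23$, so $\mathcal N>10^9$. For every $\omega$ we have $D\geq1$, so $\mathcal N<4.6\times10^9$. By Eqs.~\eqref{over} and \eqref{under} and continuity, there is a width that gives exactly $\Omega h^2=0.12$, and it lies in the range
\begin{equation}
15.8<\frac{\Gamma}{2H_r(T_f)}<21.3 .\label{window}
\end{equation}
Thus $\Gamma$ is between $3\times10^{-15}$ and $2.5\times10^{-14}$ GeV, and $0.064<u_s<0.52$. Ref.~\cite{SDD} used $Y_0\sim10^{-11}$ and $\Gamma\sim10^{-19}$ GeV, for which almost no decays precede sphaleron freeze-out.

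We now evaluate Eq.~\eqref{low} at $\omega=15.8$ and $|\sin2\varphi|=1$. The integral $J$ is bounded step by step using Eq.~\eqref{Itab}. Its weight has the primitive $\frac43[1-1/\theta-(\theta-1)/4]$.

As an example, take $m=400$ GeV, $M_1=20$ TeV and $M_2=21$ TeV. Then $x_s>3$, the steps end at $\theta=1.2$, $1.5$ and $2$, and
\begin{equation}
J\leq0.48\times0.1556+0.74\times0.1222+1.10\times0.0556<0.227 .
\end{equation}
Further, $\Lambda=72$ GeV, $T_1=33.4$ GeV, $u_s=0.0644$, $\zeta_0=0.0354$ and $F=11.15$. These give $\mathcal B\geq0.208$ and
\begin{equation}
Y_B\geq\frac{28}{79}\times\frac{3.6\times10^{-3}}{3.23}\times2.12\times10^{-5}\times0.0644\times0.208>1.12\times10^{-10}.
\end{equation}
Table~\ref{tab} lists this point and six others. In each case the lower bound exceeds $Y_B^{\rm obs}$.

\begin{table}[h]
\centering
\begin{tabular}{cc|ccc|ccccc|c}
\hline\hline
&&$m$ [GeV]&$T_f$ [GeV]&$M_1,M_2,M_3$ [TeV]&$u_s$&$D$&$J$&$10^6|\epsilon|$&$\mathcal B$&$10^{11}Y_B\geq$\\
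\hline
A&NH&400&8.41&20, 21, 63&0.0644&3.23&0.227&21.2&0.208&11.2\\
B&NH&430&10.45&20, 23, 69&0.0994&2.77&0.188&8.60&0.245&9.6\\
C&NH&460&12.79&20, 30, 90&0.149&2.42&0.163&4.27&0.275&9.2\\
D&NH&480&14.53&20, 60, 180&0.192&2.24&0.146&3.06&0.300&10.0\\
E&NH&530&19.57&6, 24, 72&0.348&1.26&0.113&0.89&0.329&10.3\\
F&IH&400&8.41&20, 20.4, 20.8&0.0644&3.23&0.227&18.5&0.229&10.7\\
G&IH&500&16.43&20, 60, 180&0.245&2.09&0.131&2.04&0.329&10.0\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the BAU at the observed relic density, to be compared with $10^{11}Y_B^{\rm obs}=8.7$. The values of $T_f$ follow from Eq.~\eqref{sv}. The entries $D$ and $J$ are upper bounds. For IH, $|\epsilon|$ is the effective value in Eq.~\eqref{IH}.}
\label{tab}
\end{table}

Each row remains valid for all larger $m$, $T_f$ and $\omega$ in the stated ranges. To see this, note that $J$ decreases with $m$ and the bound on $D$ decreases with $T_1$. Moreover, $u_s\mathcal B$ has the form $u_s(Pe^{-5u_s/8}-P')$ with $P\geq0.28$ and $P'\leq0.07$, and this increases for $u_s\leq0.52$. In particular, the bounds hold at the width \eqref{window} that gives the observed relic density.

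Finally, $Y_B\propto\sin2\varphi$, while the relic density and the neutrino parameters do not depend on $\varphi$. Reducing the phase therefore gives exactly $Y_B^{\rm obs}$.

Points A and F thus cover the whole interval from 400 to 530 GeV for the cross section \eqref{sv}. They also cover larger cross sections, up to 2.3 times this value at 530 GeV. Points D, E and G have hierarchical RHN. This establishes the first two results stated in the introduction.

\subsection{Limit of the hierarchical mechanism}

Let $m\leq350$ GeV, with a cross section at least as large as Eq.~\eqref{sv}. Allow any $M_1\gg m$ and any $Y_0\leq3.6\times10^{-3}$. Then $T_f\leq5.64$ GeV. By Eq.~\eqref{under}, the observed relic density requires $\omega<21.3$, so $T_1<26.04$ GeV and $u_s<0.0391$. Equation~\eqref{Db} gives $\Lambda/D<43.4$ GeV, and $I(x_s)\geq I(3)\geq0.23$. From Eq.~\eqref{up},
\begin{equation}
Y_B<7.6\times10^{-11}<Y_B^{\rm obs}
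\end{equation}
for every choice of Yukawa couplings. This is the third result.

Point D still succeeds if $F$ is replaced by its limiting value $3/2$. The smallest DM mass that the hierarchical mechanism can reach therefore lies between 350 and 480 GeV. Our bounds do not locate it more precisely.

\subsection{Theoretical uncertainties}

The inequalities apply to the Boltzmann equations as specified. We have not computed Sommerfeld, quantum-statistical or broken-phase corrections. The mass thresholds depend only weakly on such effects. A cross section larger by 15\% is compensated by a 5\% increase in $m$, because $T_f\propto m^3$. The upper bound scales as $T_1^3\propto m^9$, so a factor of two in it moves the 350 GeV limit by 8\%. At fixed $m$, a reduction of the asymmetry can be offset by narrowing the gap $M_2-M_1$ in Eq.~\eqref{eps}.

\section{Conclusion}\label{sec:con}

We have shown that filling the inert doublet desert by a late decay does not force leptogenesis to a high scale. For a thermal initial abundance of $N_1$, the relic density fixes the width through Eq.~\eqref{window}. Enough decays then occur before sphaleron freeze-out to give the BAU. A single RHN of mass 6 to 20 TeV accounts for both abundances for DM masses from 400 to 530 GeV, where Ref.~\cite{SDD} needed a second RHN above $10^7$ GeV.

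For NH, hierarchical RHN suffice above 480 GeV. Below this mass our solutions use a gap between $M_1$ and $M_2$ that shrinks from 50\% at 460 GeV to 5\% at 400 GeV. The coupling-independent bound \eqref{up} shows that a departure from the hierarchical limit is unavoidable below 350 GeV.

The initial population of $N_1$ remains an input, as in Refs.~\cite{SDD,HPS,Suematsu}. The solutions found here have a massless lightest neutrino, a neutral scalar splitting of about 1 MeV and unobservably small lepton flavor violation. Since the doublet makes up all of the DM, gamma-ray searches in the 400--530 GeV range test them directly.

\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim {\it et al.} (Planck), arXiv:1807.06209.
\bibitem{Ma} E.~Ma, Phys. Rev. D {\bf 73}, 077301 (2006), arXiv:hep-ph/0601225; Z.~Tao, Phys. Rev. D {\bf 54}, 5693 (1996).
\bibitem{MDM} M.~Cirelli, N.~Fornengo and A.~Strumia, arXiv:hep-ph/0512090.
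\bibitem{Hambye} T.~Hambye, F.-S.~Ling, L.~Lopez Honorez and J.~Rocher, arXiv:0903.4010.
\bibitem{BG} D.~Borah and A.~Gupta, arXiv:1706.05034.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{HPS} T.~Hugle, M.~Platscher and K.~Schmitz, arXiv:1804.09660.
\bibitem{Racker13} J.~Racker, arXiv:1308.1840.
\bibitem{Racker24} J.~Racker, arXiv:2411.15120.
\bibitem{KS} S.~Kashiwase and D.~Suematsu, arXiv:1207.2594.
\bibitem{DLS} A.~Datta, H.~M.~Lee and J.-H.~Song, arXiv:2608.12497.
\bibitem{MB} D.~Mahanta and D.~Borah, arXiv:1912.09726.
\bibitem{SDD} L.~Sarma, P.~Das and M.~K.~Das, arXiv:2004.13762.
\bibitem{Suematsu} D.~Suematsu, arXiv:2402.10561.
\bibitem{CEHK} C.~Cheung, G.~Elor, L.~J.~Hall and P.~Kumar, arXiv:1010.0022.
\bibitem{KKNZ} G.~L.~Kane, P.~Kumar, B.~D.~Nelson and B.~Zheng, arXiv:1502.05406.
\bibitem{HSS} C.~Hoskinson, P.~Sandick and B.~Shams Es Haghi, arXiv:2609.17672.
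\bibitem{DDHH} J.~A.~Dror, D.~Dunsky, L.~J.~Hall and K.~Harigaya, arXiv:2004.09511.
\bibitem{NuFIT} I.~Esteban {\it et al.}, arXiv:2410.05380.
\bibitem{TV} T.~Toma and A.~Vicente, arXiv:1312.2840.
\bibitem{PR} M.~Pospelov and H.~Ramani, arXiv:2609.02775.
\bibitem{NLH} T.~T.~Q.~Nguyen, T.~Linden and D.~Hooper, arXiv:2609.11833.
\bibitem{Sahu} R.~Sahu, arXiv:2605.07616.
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, arXiv:1404.3565.
\bibitem{ST} R.~J.~Scherrer and M.~S.~Turner, Phys. Rev. D {\bf 31}, 681 (1985).
\bibitem{CRV} L.~Covi, E.~Roulet and F.~Vissani, arXiv:hep-ph/9605319.
\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, arXiv:hep-ph/0601084.
\bibitem{DI} S.~Davidson and A.~Ibarra, arXiv:hep-ph/0202239.
\bibitem{KZ} S.~Abe {\it et al.} (KamLAND-Zen), arXiv:2406.11438.
\end{thebibliography}

\end{document}
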